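# Quasiconvexity and amalgams along compressed subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of I. Kapovich states that a hyperbolic amalgam of two locally quasiconvex groups along a virtually cyclic subgroup is locally quasiconvex. For a cubulated locally quasiconvex hyperbolic group $B$, we determine all finitely generated subgroups $C\le B$ for which this conclusion holds for $A*_CB$ with every locally quasiconvex $A$. They are those which lie in no finitely generated subgroup of larger Euler characteristic. The same subgroups are exactly those along which amalgamation with $B$ preserves coherence. They include all two-generator subgroups when $B$ is torsion-free, and every finitely generated subgroup qualifies after $B$ is replaced by a suitable subgroup of finite index.

## 0. Introduction

A subgroup of a word hyperbolic group is *quasiconvex* if geodesics between its elements stay uniformly close to it, or equivalently if it is finitely generated and undistorted. We use the terminology of [17].

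**Definition.** A hyperbolic group has *property (Q)* if all its finitely generated subgroups are quasiconvex.

Three consequences of this property will be used throughout.

1. It passes to finitely generated subgroups.
2. The group is *coherent*: its finitely generated subgroups are finitely presented.
3. The group has the *Howson property*: two finitely generated subgroups have finitely generated intersection.

A hyperbolic group is *cubulated* if it acts properly and cocompactly on a CAT(0) cube complex. Finitely generated virtually free groups and hyperbolic surface groups are cubulated (Q)-groups. So are finitely generated one-relator groups with torsion [21, 28].

Kapovich [17, Theorem A] proved that a hyperbolic group $A*_CB$ has (Q) when $A$ and $B$ have (Q) and $C$ is virtually cyclic. Bigdely and Wise [5] extended this to relatively hyperbolic groups with Noetherian edge groups. Tomar [27] allows larger edge groups, but assumes that finitely generated subgroups meet them in finitely generated subgroups. The classical coherence theorem of Karrass and Solitar [19] also requires Noetherian edge groups. Here we find the exact condition on $C\le B$ when $B$ is cubulated.

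Every finitely generated subgroup $E$ of a cubulated (Q)-group is hyperbolic and virtually torsion-free, so it has a rational Euler characteristic $\chi(E)$.

**Definition.** A finitely generated subgroup $C$ of a cubulated (Q)-group $B$ is *compressed* if $\chi(E)\le\chi(C)$ for every finitely generated $E$ with $C\le E\le B$.

For free groups this is the notion of Dicks and Ventura: $C$ lies in no subgroup of smaller rank.

**Theorem A.** *Let $B$ be a cubulated (Q)-group and let $C\le B$ be finitely generated. The following are equivalent.*

- *(a) $C$ is compressed in $B$.*
- *(b) For every (Q)-group $A$ containing $C$, if $A*_CB$ is hyperbolic then it has property (Q).*
- *(c) For every coherent group $A$ containing $C$, the group $A*_CB$ is coherent.*
- *(d) For every group $A$ containing $C$ and every finitely generated $H\le A*_CB$, the group $H\cap A$ is finitely generated.*

The sufficiency of (a) comes from a statement about graphs of groups. A nonempty $B$-set $X$ has *finite type* if it has finitely many orbits and finitely generated stabilizers. In this case put $\chi(X)=\sum\chi(B_x)$, summed over orbit representatives. Call $X$ *compressed* if $\chi(X')\le\chi(X)$ for every equivariant quotient $X'$ of finite type. Thus $B/C$ is compressed exactly when $C$ is.

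**Theorem B.** *Let $G$ be the fundamental group of a finite graph of groups with at least one edge and with finitely generated edge groups. Suppose the vertices are coloured black and white so that each edge has one end of each colour. Suppose that for every black vertex $v$ the group $G_v$ is a cubulated (Q)-group and the $G_v$-set $\bigsqcup_{e\ni v}G_v/G_e$ is compressed. Then:*

1. *every finitely generated subgroup of $G$ meets every conjugate of a white vertex group in a finitely generated subgroup;*
2. *if the white vertex groups are coherent, so is $G$;*
3. *if the white vertex groups have (Q) and $G$ is hyperbolic, then $G$ has (Q).*

Up to finite index, no condition on the edge group is needed.

**Theorem C.** *Let $B$ be a cubulated (Q)-group and let $C$ be any finitely generated subgroup. Then $C$ is compressed in a finite index subgroup $B'\le B$. Moreover $B'$ can be chosen so that $A*_CB'$ is hyperbolic and has (Q) for every (Q)-group $A$ containing $C$.*

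**Corollary 1.** *If $B$ is a torsion-free cubulated (Q)-group, then (b), (c) and (d) hold for every two-generator subgroup $C\le B$.*

This fails for three generators, and it fails in the presence of torsion. Indeed, a subgroup of index two in $F_2$ is not compressed, and neither is a free subgroup of rank two in $\mathbb Z/2*\mathbb Z/3$.

**Corollary 2.** *If $B$ is a finitely generated free group, one can decide from generators of $C$ whether (b), (c) and (d) hold. They hold when $C$ is the fixed subgroup of a family of endomorphisms of $B$.*

Theorem B also contains Kapovich's theorem, with no cubulation hypothesis on the vertex groups.

**Corollary 3.** *A hyperbolic fundamental group of a finite graph of (Q)-groups with virtually cyclic edge groups has (Q).*

The proof gives the following inequality as well. For free groups it is Jaikin-Zapirain's theorem that compressed subgroups are strongly inert [13].

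**Corollary 4.** *Let $C$ be compressed in a cubulated (Q)-group $B$, and let $V\le B$ be infinite and finitely generated. Then $\sum|\chi(V\cap gCg^{-1})|\le|\chi(V)|$, where the sum runs over the double cosets $VgC$ for which the intersection is infinite.*

The closest recent work is the following.

Linton [21] characterised property (Q) among free-by-cyclic groups, and proved in the appendix to [9] that cubulated (Q)-groups are virtually free-by-cyclic. With the main results of [9], this reduces (Q) for a cubulated hyperbolic group of rational dimension two to the vanishing of $b_2^{(2)}$ and the absence of mapping tori of nontrivial finitely generated free groups. These are conditions on the whole group, whereas (a) involves only the pair $(B,C)$.

Jaikin-Zapirain, Linton and Sánchez-Peralta [16, Theorem 1.2] prove *homological* coherence for group pairs of rational dimension at most two with vanishing $b_2^{(2)}$ and homologically coherent stabilizers. They assume the weak Atiyah conjecture for the ambient group. Theorem A gives coherence itself and needs no such assumption on $A$.

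Compressed subgroups are known to be $L^2$-independent in free groups [13] and in torsion-free virtually free-by-cyclic groups [14]. Lemma 1.2 is a version of these results which allows torsion and several orbits. The main new step is Lemma 1.3, where property (Q) turns $L^2$-independence into a bound on projective dimension.

We do not remove the hypothesis that $B$ is cubulated. It would be automatic under a conjecture of Abdenbi and Wise [1, Conjecture 1.6].

An example shows why Theorem B cannot be proved simply by showing that edge stabilizers are finitely generated. Let $B=F(a,b)$, $C=\langle a^2,b^2\rangle$ and $A=C\times\langle t\rangle$. Then $C$ is compressed, and
$$A*_CB=\langle a,b,t\mid [t,a^2],[t,b^2]\rangle .$$
Let $H$ be the kernel of the map to $\mathbb Z$ sending $a,b,t$ to $1$. The ambient group is a tree of finitely generated abelian groups with edge groups $\langle a^2\rangle,\langle t\rangle,\langle b^2\rangle$. The map is nonzero on each of these, so $H$ is finitely generated. We have $H\cap A\cong F_2$, while $H\cap B$ and $H\cap C$ have infinite rank. Our proof therefore replaces the induced splitting of $H$ by another one.

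## 1. Subgroup structure relative to a compressed set

### Results used without proof

**(H1)** Let $K,K'$ be quasiconvex subgroups of a hyperbolic group. Then $K\cap K'$ is quasiconvex, and $K\cap gK'g^{-1}$ is infinite for only finitely many double cosets $KgK'$ (see [11]). In a hyperbolic group, every infinite subgroup has an element of infinite order, and an infinite virtually cyclic subgroup has finite index in its commensurator.

**(H2)** Consider a finite graph of hyperbolic groups whose edge groups are quasiconvex in the adjacent vertex groups. If all sufficiently long segments of the Bass–Serre tree have finite stabilizer, then the fundamental group is hyperbolic and the vertex groups are quasiconvex in it [4, 18, 23]. The condition on segments holds for an amalgam whose edge group is almost malnormal in one factor.

**(H3)** A hyperbolic group is cubulated if and only if it is virtually compact special. Its quasiconvex subgroups are then separable and cubulated. A hyperbolic amalgam of cubulated groups along a subgroup quasiconvex in the amalgam is cubulated [2, 12, 28].

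**(H4)** A cubulated (Q)-group is virtually free-by-cyclic, where the free kernel may have infinite rank [9, Theorem A.2]. A virtually special group with $\operatorname{cd}_{\mathbb Q}\le2$ and $b_2^{(2)}>0$ is incoherent [9, Theorem 1.2].

### Modules over free-by-cyclic groups

Let $\Gamma=F\rtimes\langle t\rangle$, with $F$ a countable free group and $t$ of infinite order. Let $\varphi:\Gamma\to\mathbb Z$ be the projection and put $R=\mathbb C\Gamma$. Modules are left modules unless stated otherwise.

Write $\mathcal N(\Gamma)$ for the group von Neumann algebra, $\mathcal U(\Gamma)$ for its Ore localisation, and $\mathcal D=\mathcal D_\Gamma$ for the division closure of $R$ in $\mathcal U(\Gamma)$. We need the following standard facts; see [20], [22, Chapter 10], [15] and [13, §2].

- $\mathcal D$ is a division ring. For $V\le\Gamma$ we have $\mathcal D_V\subseteq\mathcal D$, and the multiplication map $\mathcal D_V\otimes_{\mathbb CV}R\to\mathcal D$ is injective.
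- The subring $S=\bigoplus_n\mathcal D_Ft^n$ is a skew Laurent polynomial ring, hence Noetherian. Its two-sided Ore localisation is $\mathcal D$.
- Submodules of free $\mathbb CF$-modules are free, and $\operatorname{Tor}_1^{\mathbb CF}(\mathcal D_F,\mathcal D_F)=0$.

Flatness of localisation and Shapiro's lemma give
$$\operatorname{Tor}_i^R(\mathcal D,M)=\mathcal D\otimes_S\operatorname{Tor}_i^R(S,M),\qquad \operatorname{Tor}_i^R(S,M)\cong\operatorname{Tor}_i^{\mathbb CF}(\mathcal D_F,M).\tag{1}$$
Put $\beta_i(M)=\dim_{\mathcal D}\operatorname{Tor}_i^R(\mathcal D,M)$, and write $\operatorname{pd}$ for projective dimension.

Every nontrivial subgroup of $\Gamma$ is again of the form (free)$\,\rtimes\,\mathbb Z$. So the next lemma applies to all subgroups of $\Gamma$, the trivial one being obvious. Part (3) is an argument of Jaikin-Zapirain and Linton [15].

**Lemma 1.1.**

1. *$\beta_i$ vanishes for $i\ge2$. Hence $\beta_1(M')\le\beta_1(M)$ whenever $M'\subseteq M$.*
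2. *If $M'\subseteq M$ and $\operatorname{pd}M\le1$, then $\operatorname{pd}M'\le1$.*
3. *A finitely generated module $M$ with $\operatorname{pd}M\le1$ and $\beta_1(M)<\infty$ is finitely presented.*
4. *A finitely generated submodule $M\subseteq\mathcal D^n$ is finitely presented and has $\beta_1(M)=0$.*

*Proof.* Part (1) follows from formula (1). Part (2) holds because $R$ has global dimension at most two.

For (3), take an exact sequence $0\to L\to R^d\to M\to0$. Then $L$ is a direct summand of a free module, and $\mathcal D\otimes_RL$ is spanned by finitely many elements of $L$. These involve finitely many coordinates of the free module. Any other coordinate $L\to R\subseteq\mathcal D$ induces zero on $\mathcal D\otimes_RL$, so it vanishes on $L$. Thus $L$ is a summand of a finitely generated free module.

For (4), note that $\mathcal D^n$ is a vector space over $\mathcal D_F$. Formula (1) gives $\beta_1(\mathcal D^n)=0$, so $\beta_1(M)=0$. Right multiplication by a common denominator embeds $M$ in $S^n$. Since $S\cong R\otimes_{\mathbb CF}\mathcal D_F$ has $\operatorname{pd}S\le1$, parts (2) and (3) apply. ∎

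### The setting

Until Proposition A, let $B$ be an infinite cubulated (Q)-group. By (H4) it has a normal subgroup $\Gamma=F\rtimes\langle t\rangle$ of finite index.

Let $X$ be a $B$-set of finite type. The stabilizers $\Gamma_x$ are torsion-free hyperbolic groups, so $\mathbb CX$ has a finite resolution by finitely generated free $R$-modules. Counting ranks gives
$$\beta_0(\mathbb CX)-\beta_1(\mathbb CX)=[B:\Gamma]\,\chi(X).\tag{2}$$
If all stabilizers are infinite, then $\beta_0(\mathbb CX)=0$.

Let $I_X$ be the kernel of the augmentation $\mathbb CX\to\mathbb C$. It has type FP over $R$, because $\mathbb CX$ and $\mathbb C$ do.

**Lemma 1.2.** *If $X$ is compressed, then $\beta_1(I_X)=0$.*

*Proof.* As in [13], consider $T=\ker(I_X\to\mathcal D\otimes_RI_X)$. It consists of the elements killed by all $R$-homomorphisms $I_X\to\mathcal D$. Conjugation by an element of $B$ extends to an automorphism of $\mathcal D$, so $T$ is $B$-invariant.

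By Lemma 1.1(4), the module $N=I_X/T$ is finitely presented and $\beta_1(N)=0$. The map $\mathcal D\otimes_RT\to\mathcal D\otimes_RI_X$ is therefore injective. It is also zero, so $\beta_0(T)=0$. Thus every $R$-homomorphism from $T$ to a $\mathcal D$-vector space vanishes.

We claim that $P=\mathbb CX/T$ is a permutation module. Clearing denominators embeds $N$ in $\mathcal N(\Gamma)^n$. Hence $N\otimes_{\mathbb C}N$, with the diagonal action, embeds in $\mathcal N(\Gamma\times\Gamma)^{n^2}\subseteq\mathcal U(\Gamma\times\Gamma)^{n^2}$. The last module is a $\mathcal D$-vector space through the diagonal inclusion $\Gamma\to\Gamma\times\Gamma$.

Write $\bar x$ for the image of $x\in X$ in $P$. The homomorphism
$$\mathbb CX\to P\otimes_{\mathbb C}P,\qquad x\mapsto\bar x\otimes\bar x,$$
takes $I_X$ into $N\otimes P+P\otimes N$. This module has a filtration with factors $N\otimes N$, $N$ and $N$, each of which embeds in a $\mathcal D$-vector space. So $T$ maps to zero. In other words,
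$$\textstyle\sum a_x\bar x=0\quad\text{implies}\quad\sum a_x\,\bar x\otimes\bar x=0.$$

Now use the usual argument for group-like elements of a coalgebra. Each $\bar x$ has augmentation $1$. If the set $X'=\{\bar x:x\in X\}$ were linearly dependent, we could write $\bar x_0=\sum_{i=1}^ra_i\bar x_i$ with $r\ge2$, all $a_i\ne0$, and $\bar x_1,\dots,\bar x_r$ independent. Then
$$\textstyle\sum_{i,j} a_ia_j\,\bar x_i\otimes\bar x_j=\sum_i a_i\,\bar x_i\otimes\bar x_i,$$
which gives $a_1a_2=0$, a contradiction. Hence $P=\mathbb CX'$.

As an extension of $\mathbb C$ by $N$, the module $P$ is finitely presented. So is each summand $\mathbb C[\Gamma/\Gamma_{\bar x}]$, and this means that $\Gamma_{\bar x}$ is finitely generated. Thus $X'$ is a quotient of $X$ of finite type. Since $\beta_0(T)=0$, formula (2) and the sequence $0\to T\to\mathbb CX\to\mathbb CX'\to0$ give
$$\beta_1(T)=[B:\Gamma]\,(\chi(X')-\chi(X))\le0 .$$
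Finally, $\beta_1(I_X)\le\beta_1(T)+\beta_1(N)=0$. ∎

### Controlling the projective dimension

Property (Q) is essential in the next lemma, which fails for the trivial module over $\mathbb Z^2$.

**Lemma 1.3.** *If $M$ is an $R$-module of type FP with $\beta_1(M)=0$, then $\operatorname{pd}M\le1$.*

*Proof.* Finitely presented flat modules are projective. So it suffices to show that $\operatorname{Tor}_2^R(W,M)=0$ for each right module $W$. Give $W\otimes M=W\otimes_{\mathbb C}M$ the diagonal action. Since $F$ is free, the Wang sequence gives
$$\operatorname{Tor}_2^R(W,M)=H_2(\Gamma;W\otimes M)=H_1(F;W\otimes M)^{t}.$$
Let $z\in H_1(F;W\otimes M)$ be fixed by $t$.

*Step 1: the support of $z$.* Fix a basis of $F$. Then $H_1(F;W\otimes M)$ is the kernel of the boundary map $\bigoplus W\otimes M\to W\otimes M$, with one summand for each basis element. For a $\mathbb CF$-submodule $M'\subseteq M$, the group $H_1(F;W\otimes M')$ is the subspace of cycles with all entries in $W\otimes M'$.

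Write each of the finitely many nonzero entries of $z$ as $\sum w_j\otimes m_j$, with the $w_j$ linearly independent. Then $z\in H_1(F;W\otimes M')$ exactly when $M'$ contains all the $m_j$. So there is a smallest such submodule $M_z$, and it is finitely generated over $\mathbb CF$. The element $t$ carries $H_1(F;W\otimes M')$ onto $H_1(F;W\otimes tM')$ and fixes $z$. Therefore $tM_z=M_z$.

*Step 2: $M_z$ is finitely presented over $\mathbb CF$.* The $S$-module $\operatorname{Tor}_1^R(S,M)$ is finitely generated, since $S$ is Noetherian and $M$ has type FP. It is torsion because $\beta_1(M)=0$. Hence it has finite dimension over $\mathcal D_F$, and by (1) so does $\operatorname{Tor}_1^{\mathbb CF}(\mathcal D_F,M)$. Now apply Lemma 1.1(1) and (3) to the group $F$.

*Step 3: $M_z$ is projective over $\mathbb CF$.* The entries of a finite presentation matrix lie in $\mathbb CK$ for some finitely generated $K\le F$. Thus $M_z\cong\mathbb CF\otimes_{\mathbb CK}M_0$ for some $M_0$. Since $t^nM_z=M_z$, the module $M_z$ is also induced from $t^nKt^{-n}$, for every $n$.

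By (Q), the subgroup $K$ is quasiconvex in $\Gamma$. By (H1), the elements $g$ with $K\cap gKg^{-1}\ne1$ form finitely many double cosets of $K$, and $\varphi$ is constant on each. Hence for large $n$,
$$K\cap ft^nKt^{-n}f^{-1}=1\quad\text{for all }f\in F.$$
Mackey's formula now shows that $M_z$ is free over $\mathbb CK$. Its direct summand $M_0$ is therefore projective, and so $M_z$ is projective over $\mathbb CF$.

It follows that $z\in H_1(F;W\otimes M_z)=\operatorname{Tor}_1^{\mathbb CF}(W,M_z)=0$. ∎

**Lemma 1.4.** *Let $X$ be compressed and let $V_0$ be any subgroup of $\Gamma$. Every $\mathbb CV_0$-submodule of $I_X$ has $\operatorname{pd}\le1$ and $\beta_1=0$ over $\mathbb CV_0$. If it is finitely generated, it is finitely presented.*

*Proof.* By Lemmas 1.2 and 1.3 there is a projective resolution $0\to P_1\to P_0\to I_X\to0$ over $R$ such that $\mathcal D\otimes_RP_1\to\mathcal D\otimes_RP_0$ is injective. It is also a projective resolution over $\mathbb CV_0$. Since $P_1$ is flat, the map
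$$\mathcal D_{V_0}\otimes_{\mathbb CV_0}P_1=(\mathcal D_{V_0}\otimes_{\mathbb CV_0}R)\otimes_RP_1\longrightarrow\mathcal D\otimes_RP_1$$
is injective. Hence $\mathcal D_{V_0}\otimes_{\mathbb CV_0}P_1\to\mathcal D_{V_0}\otimes_{\mathbb CV_0}P_0$ is injective. This proves the first assertion for $I_X$ itself. Lemma 1.1, applied to $V_0$, gives the rest. ∎

**Lemma 1.5.**

1. *We have $\chi(B)\le0$, with equality only if $B$ is virtually cyclic.*
2. *If $x\ne y$ are points of a compressed $B$-set, then $B_x\cap B_y$ is virtually cyclic.*

*Proof.* Suppose the trivial module of a finitely generated subgroup $V_0\le\Gamma$ has $\operatorname{pd}\le1$ and $\beta_1=0$. Being torsion-free, $V_0$ is then free by Dunwoody's theorem [7]. Its rank is at most one because $\beta_1=0$.

For (1), formula (2) gives $[B:\Gamma]\chi(B)=-\beta_1(\mathbb C)$. If this is zero, Lemma 1.3 and the preceding remark show that $\Gamma$ is cyclic.

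For (2), the group $V_0=\Gamma_x\cap\Gamma_y$ is finitely generated, and $x-y$ spans a trivial $\mathbb CV_0$-submodule of $I_X$. Apply Lemma 1.4 and the same remark. ∎

**Proposition A.** *Let $B$ be a cubulated (Q)-group, $X$ a compressed $B$-set, and $V\le B$ any subgroup. Let $x_1,\dots,x_k\in X$, $k\ge1$, lie in distinct $V$-orbits, and put $E_i=V_{x_i}$. Suppose that $V=\langle\Sigma,E_1,\dots,E_k\rangle$ with $\Sigma$ finite.*

*Then there are finitely generated subgroups $E_i'\le E_i$ such that $V$ is the fundamental group of the star of groups with centre $V'=\langle\Sigma,E_1',\dots,E_k'\rangle$, edge groups $E_i'$ and leaf groups $E_i$.*

*Proof.* If $B$ is finite, take $E_i'=E_i$. Assume that $B$ is infinite.

For any tuple $\mathbf E'$ of subgroups $E_i'\le E_i$, define $V'$ as in the statement and put
$$J(\mathbf E')=\ker\Big(\bigoplus_i\mathbb C[V/E_i']\to\mathbb C[V/V']\Big).$$
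Let $y_i$ be the trivial coset in $V/E_i'$. The elements $y_i-y_1$ and $(s-1)y_1$, for $s\in\Sigma$, generate $J(\mathbf E')$. Indeed, modulo these elements all the $y_i$ have a common image, and this image is fixed by $V'$. Thus a single finitely generated free $\mathbb CV$-module $\Phi$ maps compatibly onto all the modules $J(\mathbf E')$.

For the full tuple $\mathbf E=(E_i)$, the module $J(\mathbf E)$ is a submodule of $I_X$, since the orbits $Vx_i$ are distinct. It is finitely generated over the finite index subgroup $V\cap\Gamma$ of $V$. By Lemma 1.4, the kernel of $\Phi\to J(\mathbf E)$ is finitely generated.

Now $\mathbb C[V/E_i]$ is the direct limit of the modules $\mathbb C[V/E_i']$ over finitely generated $E_i'\le E_i$. So we can choose finitely generated $E_i'$ for which the generators of that kernel already vanish in $J(\mathbf E')$. For this choice, $J(\mathbf E')\to J(\mathbf E)$ is injective.

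Consider the graph with vertex set $V/V'\sqcup\bigsqcup_iV/E_i$ and edge set $\bigsqcup_iV/E_i'$, where $gE_i'$ joins $gV'$ to $gE_i$. It is connected because $V'$ and the $E_i$ generate $V$. Its space of $1$-cycles is the kernel of $J(\mathbf E')\to J(\mathbf E)$, so it is a tree. The quotient graph of groups is the required star [26]. ∎

## 2. Word metric on groups acting on trees

### Quasiconvexity of vertex groups

**Lemma 2.1.** *Under the hypotheses of Theorem B(3), all vertex groups are quasiconvex in $G$.*

*Proof.* By a *turn* we mean an ordered pair of distinct edges at a black vertex of the Bass–Serre tree. By (H1), applied in the black vertex groups, there are finitely many orbits of turns with infinite stabilizer. These stabilizers are virtually cyclic by Lemma 1.5(2).

Suppose an element $z$ of infinite order fixes turns $\tau$ and $g\tau$. Then $\langle z\rangle$ has finite index in both $G_\tau$ and $gG_\tau g^{-1}$, so $g$ commensurates $G_\tau$. Hence $z$ fixes at most $[\operatorname{Comm}_G(G_\tau):G_\tau]$ turns in the orbit of $\tau$. This index is finite by (H1) and depends only on the orbit.

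So the number of turns fixed by $z$ is bounded independently of $z$. Long segments therefore have finite stabilizer, and (H2) applies. ∎

### A quasiconvexity criterion

Criteria of the following kind appear in [17, Theorem B], [5] and [21]. We include a proof of the form we need.

**Proposition B.** *Let a hyperbolic group $G$ act on a tree $\mathcal T$ with quasiconvex vertex stabilizers. Let $H\le G$ be finitely generated, and suppose that $H_v=H\cap G_v$ is quasiconvex in $G$ for every vertex $v$. Then $H$ is quasiconvex.*

*Proof.* Fix finite symmetric generating sets of $G$ and $H$, and let triangles in the Cayley graph of $G$ be $\delta$-slim. Fix a vertex $o$, and a finite subtree $Y$ containing $o$ and its translates by all these generators. Then $HY$ is a subtree on which $H$ acts cocompactly. For a vertex $v$ of $HY$ put
$$Q_v=\{g\in G: v\in gY\}.$$
This is a finite union of cosets $G_vg$, it meets $H$, and $hQ_v=Q_{hv}$ for $h\in H$. So all the $Q_v$ are $\sigma$-quasiconvex for a single $\sigma$. We make three observations.

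(i) If $h\in H$ and $v\in[o,ho]$, every edge path from $1$ to $h$ meets $Q_v$. Indeed, the translates $gY$ along the path have connected union.

(ii) We have $d_{\mathcal T}(v,w)\le\operatorname{diam}(Y)\,(d(Q_v,Q_w)+2)$.

(iii) For each $r$ there is $\rho(r)$ with the following property. If $a,b\in H$ and the distances $d(a,Q_v)$, $d(b,Q_w)$, $d_{\mathcal T}(v,w)$ are at most $r$, then any geodesic $[a,b]$ lies within $\rho(r)$ of $H$.

To prove (iii), let $Z_v$ be the set of elements of $H$ within $r$ of $Q_v$. It is a finite union of cosets $H_vh$, so the sets $Z_v$ are uniformly quasiconvex. The sets at adjacent vertices intersect, because each edge of $HY$ lies in some $hY$. So $[a,b]$ is one side of a geodesic polygon with at most $r+1$ other sides, all uniformly close to $H$.

Fix an integer $r\ge\sigma+2\delta$. By (ii) there is $k\ge1$ such that $d_{\mathcal T}(v,w)\ge k$ implies $d(Q_v,Q_w)\ge2r+2$. Let $\gamma$ be a geodesic from $1$ to $h\in H$, and let $v_0,\dots,v_n$ be the vertices of $[o,ho]$ in order.

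For $k\le i\le n$, put $v=v_{i-k}$ and $w=v_i$. Choose
$$p\in\gamma\cap Q_v,\quad q\in\gamma\cap Q_w,\quad a\in H\cap Q_v,\quad b\in H\cap Q_w.$$
Between $p$ and $q$ there is a vertex $z_i$ of $\gamma$ at distance exactly $r+1$ from $Q_w$. Its distance from $Q_v$ also exceeds $r$. So $z_i$ is not within $2\delta$ of $[p,a]$ or of $[b,q]$. It is therefore within $2\delta$ of $[a,b]$, and hence within $\rho(k)+2\delta$ of $H$.

Associate the points $1,z_k,\dots,z_n,h$ with the vertices $v_0,v_k,\dots,v_n,v_n$. If $n<k$, use only $1$ and $h$. Each point is uniformly close both to $H$ and to its set $Q_v$, and consecutive vertices are at most $k$ apart. By (iii) and slimness of quadrilaterals, the part of $\gamma$ between consecutive points is uniformly close to $H$. These parts cover $\gamma$. ∎

## 3. Proofs of Theorems A, B and C

We use a standard fact about a finitely generated group which splits as a finite graph of groups:

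$(*)$ *Each vertex group is generated by its incident edge groups together with a finite set.*

To see this, write the generators as words in the vertex groups and stable letters. At each vertex, take the subgroup generated by the incident edge groups and the syllables that occur. The normal form theorem shows that it is the whole vertex group.

**Proof of Theorem B.** Let $H\le G$ be finitely generated. Choose an $H$-invariant subtree $\mathcal T'$ of the Bass–Serre tree which has finite quotient and contains an arbitrary prescribed edge. This gives a finite graph of groups decomposition of $H$.

Let $v\in\mathcal T'$ represent a black vertex of the quotient, and let $e_1,\dots,e_k$ represent the $H_v$-orbits of edges of $\mathcal T'$ at $v$. The set of all edges at $v$ is a compressed $G_v$-set. By $(*)$ and Proposition A, $H_v$ splits as a star with finitely generated centre $H_v'$, finitely generated edge groups $H_{e_i}'$, and leaf groups $H_{e_i}$.

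Insert this star in place of $v$, attaching the old edge $e_i$ to the $i$-th leaf. The group of $e_i$ equals the group of that leaf, so contracting $e_i$ does not change the white vertex group at its other end. Do this at every black vertex. We obtain a finite graph of groups for $H$ with the original white vertex groups, in which all edge groups and all black vertex groups are finitely generated.

By $(*)$, applied to the new splitting, its white vertex groups are finitely generated. The prescribed edge was arbitrary, so (1) follows.

Under the hypothesis of (2), all vertex groups of the new splitting are finitely presented. Its edge groups are finitely generated, so $H$ is finitely presented.

For (3), let $e$ be an edge with white end $w$. Then $H_e=H_w\cap G_e$ is finitely generated, by (1) and the Howson property of $G_w$. By $(*)$, applied to the original splitting, every $H_v$ is finitely generated. So $H_v$ is quasiconvex in $G_v$, and hence in $G$ by Lemma 2.1. Proposition B shows that $H$ is quasiconvex. ∎

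The converse in Theorem A needs the following construction.

**Lemma 3.1.** *For every cubulated (Q)-group $C$ there are a free product $W$ of finitely many cyclic groups and a free compressed subgroup $U\le C*W$ of positive rank such that $\chi(U)=\chi(C*W)$.*

*Proof.* Any such $C*W$ has (Q) by [17, Corollary 2] and is cubulated by (H3).

Choose $N\ge2$ with $N\chi(C)\in\mathbb Z$. Each free factor $\mathbb Z/N$ lowers $\chi$ by $(N-1)/N$. So some free product $C_1$ of $C$ and copies of $\mathbb Z/N$ has $\chi(C_1)=1-m$ for an integer $m\ge1$. Define $W$ by $C*W=C_1*F(x_1,\dots,x_m)$. Then $\chi(C*W)=1-2m$.

Let $c_1,\dots,c_r$ be nontrivial generators of $C_1$, with $r\ge3$ and repetitions allowed. Put
$$u_j=c_1x_jc_2x_j\cdots x_jc_r,\qquad U=\langle x_1,\dots,x_m,u_1,\dots,u_m\rangle .$$
In a reduced word in these $2m$ generators, cancellation of syllables can occur only between adjacent letters $u_i^{\pm1}u_j^{\pm1}$. It removes at most the two end syllables, because the $x$-syllables that then meet do not cancel. So $U$ is free of rank $2m$, and $\chi(U)=1-2m$.

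Let $V$ be finitely generated with $U\le V<C*W$. View $C*W$ as a graph of groups with one vertex group $C_1$ and $m$ loops with trivial edge groups. Let $\Lambda$ be the quotient of its Bass–Serre tree by $V$. The edges of $\Lambda$ are the pairs $(Vg,j)$.

The element $x_j$ gives the loop $(V,j)$. The element $u_j$ gives the cycle which is the sum of the edges $(Vc_1x_j\cdots x_jc_i,\,j)$ for $1\le i<r$. If all these edges were equal to $(V,j)$, then $c_1,c_2,\dots,c_r$ would successively lie in $V$, and $V$ would not be proper. Hence these $2m$ cycles are linearly independent.

By Kurosh's theorem, $V$ is the free product of a free group of rank $b_1(\Lambda)\ge2m$ and finitely many finitely generated groups. Each of the latter has $\chi\le1$, by Lemma 1.5(1) when it is infinite. Thus $\chi(V)\le1-2m=\chi(U)$. ∎

**Proof of Theorem A.** Theorem B, with $B$ black and $A$ white, shows that (a) implies (b), (c) and (d).

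Suppose that (a) fails, and choose a finitely generated $E$ with $C\le E\le B$ and $\chi(E)>\chi(C)$. We construct a (Q)-group $A$ such that $A*_CB$ is hyperbolic and incoherent.

Take $W$ and $U$ from Lemma 3.1, and let
$$L=\operatorname{Sym}(n+1)*_{\operatorname{Sym}(n)}\operatorname{Sym}(n+1),\qquad\chi(L)=\frac2{(n+1)!}-\frac1{n!}.$$
Choose $n\ge2$ so large that $\chi(L)>\chi(C)-\chi(E)$. The group $L$ is virtually free and nonelementary. A finite normal subgroup of $L$ lies in $\operatorname{Sym}(n)$ and is normal in $\operatorname{Sym}(n+1)$, so it is trivial.

A nonelementary hyperbolic group without nontrivial finite normal subgroups contains almost malnormal free subgroups of every finite rank [6, Theorem 6.14 and Proposition 4.33]. Identify $U$ with such a subgroup of $L$, and put
$$A=L*_U(C*W).$$
This group is hyperbolic by (H2). It has (Q) by the implication (a)⇒(b), applied to $U\le C*W$.

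The group $G=A*_CB=L*_U(B*W)$ and its subgroup $G'=L*_U(E*W)$ are hyperbolic by (H2), and $U$ is quasiconvex in both. By (H3), $G'$ is virtually special. Its vertex groups have rational cohomological dimension at most two and $U$ is free, so $\operatorname{cd}_{\mathbb Q}G'\le2$. Since $G'$ is infinite,
$$b_2^{(2)}(G')\ge\chi(G')=\chi(L)+\chi(E*W)-\chi(C*W)=\chi(L)+\chi(E)-\chi(C)>0 .$$
By (H4), $G'$ is incoherent. Hence so is $G$, and both (b) and (c) fail.

Suppose that (d) held. By the Howson property of $A$, every finitely generated $H\le G$ would meet all conjugates of $C$ in finitely generated subgroups. By $(*)$ and the coherence of $A$ and $B$, the group $H$ would be finitely presented. This contradicts the incoherence of $G$. ∎

The homological statement in Step 2 below is the $L^2$-Hall property of Antolín and Jaikin-Zapirain. They proved it for surface groups [3], and Fisher and Morales proved it for classes of graphs of free groups with cyclic edge groups [10].

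**Proof of Theorem C.** If $B$ is finite, take $B'=C$. Otherwise keep the notation of Section 1 and put $C_0=C\cap\Gamma$.

By Feighn and Handel [8] (see also [21]), $\Gamma$ has an HNN presentation
$$\Gamma=\langle a_1,\dots,a_p,b_1,\dots,b_q,t\mid ta_it^{-1}=w_i\rangle,$$
where the $a_i$ and $b_j$ freely generate a subgroup of $F$ and the $w_i$ are words in them. Every cover $Z$ of the presentation complex has the form
$$Z=Z^{ab}\cup(Z^a\times[0,1]).$$
Here $Z^a$ consists of all vertices and all $a$-edges, and $Z^{ab}$ includes the $b$-edges as well. One end of the cylinder is attached by inclusion. The other is attached by a map $\psi$ lifting $a_i\mapsto w_i$.

*Step 1: a finite subcomplex.* Let $Z_0$ be the cover corresponding to $C_0$, and fix finitely many based edge loops generating $C_0$. The components of $Z_0^a$ have fundamental groups $C_0\cap g\langle a_1,\dots,a_p\rangle g^{-1}$. By (Q) and (H1), these are finitely generated and only finitely many are nontrivial.

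We can therefore choose a finite subgraph $Y^a\subseteq Z_0^a$ such that each component of $Z_0^a$ either deformation retracts to its intersection with $Y^a$, or is a tree disjoint from $Y^a$. Then
$$H_1(Z_0^a,Y^a)=0\quad\text{with any local coefficients.}\tag{3}$$
Take $Y^a$ large enough that $Y^a\times[0,1]$ contains all $t$-edges of the chosen loops. Let $Y^{ab}\subseteq Z_0^{ab}$ be a finite subgraph containing the base point, $Y^a$, $\psi(Y^a)$ and the other edges of the loops. Put $Y=Y^{ab}\cup(Y^a\times[0,1])$.

Since $C_0$ is separable, $Y$ embeds in an intermediate finite cover $Z_1$. Let $\Gamma_1\supseteq C_0$ be its fundamental group.

*Step 2: the map $H_1(C_0;\mathcal D)\to H_1(\Gamma_1;\mathcal D)$ is injective.* We first show that $H_2(Z_1,Y;S)=0$.

In the universal cover, $\varphi$ assigns a height to each vertex and to each $a$- or $b$-edge. Together with the grading $S=\bigoplus\mathcal D_Ft^n$, this grades the chains of $Z_1^{ab}$ with coefficients in $S$. The boundary map preserves degree, and $\psi_*$ lowers it by one.

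A relative $2$-cycle has the form $z\times[0,1]$, where $z$ is a $1$-chain on the edges of $Z_1^a$ outside $Y^a$. The cycle condition says that $\partial z$ is supported on $Y^a$ and that $z-\psi_*z$ is supported on $Y^{ab}$.

Suppose $z\ne0$, and let $z_0$ be its homogeneous part of highest degree. Then $z_0$ is supported on $Y^{ab}$, and $\partial z_0$ is supported on $Y^a$. Since $Y$ embeds in $Z_1$, the chain $z_0$ lifts to a nonzero relative cycle of the pair of graphs $(Z_0^a,Y^a)$. This contradicts (3).

So $H_1(Y;S)\to H_1(Z_1;S)$ is injective. It factors through $H_1(Y;S)\to H_1(Z_0;S)$, which is onto because $Y$ contains generating loops. Hence $H_1(C_0;S)\to H_1(\Gamma_1;S)$ is injective. Localising proves the claim.

*Step 3: compression.* Let $E_0$ be finitely generated with $C_0\le E_0\le\Gamma_1$. By Step 2, $H_1(C_0;\mathcal D)$ injects into $H_1(E_0;\mathcal D)$. If $C_0\ne1$, these spaces have dimensions $-\chi(C_0)$ and $-\chi(E_0)$, so $\chi(E_0)\le\chi(C_0)$. The same inequality holds if $C_0=1$, since $\chi(E_0)\le1$.

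Put $\Gamma_2=\bigcap_{c\in C}c\Gamma_1c^{-1}$. This subgroup has finite index in $B$, contains $C_0$, and is normalised by $C$. Let $E$ be finitely generated with $C\le E\le C\Gamma_2$. Then $E\cap\Gamma_2$ has index $[C:C_0]$ in $E$ and lies between $C_0$ and $\Gamma_1$. Dividing the inequality above by this index gives $\chi(E)\le\chi(C)$. So $C$ is compressed in $C\Gamma_2$.

By (H1), only finitely many double cosets $CgC\ne C$ have $C\cap gCg^{-1}$ infinite. By separability, some finite index subgroup $B'$ with $C\le B'\le C\Gamma_2$ misses all of them. Then $C$ is compressed and almost malnormal in $B'$. For every (Q)-group $A\supseteq C$, the group $A*_CB'$ is hyperbolic by (H2) and has (Q) by Theorem A. ∎

**Corollary 3.2 (Corollary 1 of the Introduction).** *A two-generator subgroup $C$ of a torsion-free cubulated (Q)-group is compressed, and so satisfies (b), (c) and (d).*

*Proof.* If $C$ is cyclic, this follows from Lemma 1.5(1). Otherwise no finitely generated $E\supseteq C$ is virtually cyclic, so $\chi(E)$ is a negative integer by the same lemma. On the other hand, $C$ has a finite classifying space and $\operatorname{cd}_{\mathbb Q}C\le2$. Hence
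$$\chi(C)=1-b_1(C)+b_2(C)\ge-1\ge\chi(E).\qquad∎$$

**Corollary 3.3 (Corollary 2 of the Introduction).** *In a finitely generated free group, conditions (b), (c) and (d) are decidable, and they hold for fixed subgroups of families of endomorphisms.*

*Proof.* Compression is decidable by [25], and such fixed subgroups are compressed by [24]. Apply Theorem A. ∎

**Corollary 3.4 (Corollary 3 of the Introduction).** *A hyperbolic fundamental group of a finite graph of (Q)-groups with virtually cyclic edge groups has (Q).*

*Proof.* We may assume there is an edge. Subdivide every edge, and colour the new vertices black and the old ones white. A black vertex group $K$ is virtually cyclic, hence a cubulated (Q)-group. Its $K$-set consists of two fixed points. This set is compressed because $\chi(K)\le2\chi(K)$. Apply Theorem B(3). ∎

**Corollary 3.5 (Corollary 4 of the Introduction).** *If $C$ is compressed in $B$ and $V\le B$ is infinite and finitely generated, then $\sum|\chi(V\cap gCg^{-1})|\le|\chi(V)|$, summed over the double cosets with infinite intersection.*

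*Proof.* Let $\Omega\subseteq B/C$ be a nonempty finite union of $V$-orbits with infinite stabilizers. It has finite type by the Howson property. Work over the group $V\cap\Gamma$. Lemma 1.4 gives $\beta_1(I_\Omega)=0$, so $\beta_1(\mathbb C\Omega)\le\beta_1(\mathbb C)$. By formula (2), applied to $V$, this says $-\chi(\Omega)\le-\chi(V)$. All the terms of $\chi(\Omega)$ are nonpositive, and taking the supremum over $\Omega$ gives the result. ∎

## References

1. B. Abdenbi and D. T. Wise, *Negative immersions and finite height mappings*, preprint, 2023.
2. I. Agol, *The virtual Haken conjecture*, Doc. Math. 18 (2013).
3. Y. Antolín and A. Jaikin-Zapirain, *The Hanna Neumann conjecture for surface groups*, Compos. Math. 158 (2022).
4. M. Bestvina and M. Feighn, *A combination theorem for negatively curved groups*, J. Differential Geom. 35 (1992).
5. H. Bigdely and D. T. Wise, *Quasiconvexity and relatively hyperbolic groups that split*, Michigan Math. J. 62 (2013).
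6. F. Dahmani, V. Guirardel and D. Osin, *Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces*, Mem. Amer. Math. Soc. 245 (2017).
7. M. J. Dunwoody, *Accessibility and groups of cohomological dimension one*, Proc. London Math. Soc. 38 (1979).
8. M. Feighn and M. Handel, *Mapping tori of free group automorphisms are coherent*, Ann. of Math. 149 (1999).
9. S. P. Fisher, M. Linton and P. Sánchez-Peralta, *Coherent RFRS groups* (appendix by M. Linton), arXiv:2603.16763.
10. S. P. Fisher and I. Morales, *The Hanna Neumann conjecture for graphs of free groups with cyclic edge groups*, arXiv:2311.12910.
11. R. Gitik, M. Mitra, E. Rips and M. Sageev, *Widths of subgroups*, Trans. Amer. Math. Soc. 350 (1998).
12. F. Haglund and D. T. Wise, *Special cube complexes*, Geom. Funct. Anal. 17 (2008).
13. A. Jaikin-Zapirain, *Free groups are $L^2$-subgroup rigid*, arXiv:2403.09515.
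14. A. Jaikin-Zapirain, M. Kudlinska and P. Sánchez-Peralta, *Thurston norm, polytopes and splitting complexity*, arXiv:2606.31774.
15. A. Jaikin-Zapirain and M. Linton, *On the coherence of one-relator groups and their group algebras*, arXiv:2303.05976.
16. A. Jaikin-Zapirain, M. Linton and P. Sánchez-Peralta, *Group pairs, coherence and Farrell–Jones conjecture for $K_0$*, arXiv:2510.23518.
17. I. Kapovich, *Quasiconvexity and amalgams*, Internat. J. Algebra Comput. 7 (1997).
18. I. Kapovich, *The combination theorem and quasiconvexity*, Internat. J. Algebra Comput. 11 (2001).
19. A. Karrass and D. Solitar, *The subgroups of a free product of two groups with an amalgamated subgroup*, Trans. Amer. Math. Soc. 150 (1970).
20. P. A. Linnell, *Division rings and group von Neumann algebras*, Forum Math. 5 (1993).
21. M. Linton, *The geometry of subgroups of mapping tori of free groups*, arXiv:2510.03145.
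22. W. Lück, *$L^2$-Invariants: Theory and Applications to Geometry and K-Theory*, Springer, 2002.
23. A. Martin, *Non-positively curved complexes of groups and boundaries*, Geom. Topol. 18 (2014).
24. A. Martino and E. Ventura, *Fixed subgroups are compressed in free groups*, Comm. Algebra 32 (2004).
25. A. Miasnikov, E. Ventura and P. Weil, *Algebraic extensions in free groups*, in: Geometric Group Theory, Birkhäuser, 2007.
26. J.-P. Serre, *Trees*, Springer, 1980.
27. R. Tomar, *A combination theorem for relatively hyperbolic groups and finite relative height of splitting*, arXiv:2207.03167.
28. D. T. Wise, *The Structure of Groups with a Quasiconvex Hierarchy*, Ann. of Math. Studies 209, Princeton University Press, 2021.
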